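\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\WW}{\mathscr W}
\newcommand{\R}{\mathrel{R}}
\newcommand{\ch}{\underline}
\newcommand{\pf}[1]{\bigskip\noindent\underline{\textbf{Proof of #1}}.}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\title{Moodiness begins at six:\\ Sharp results on choice by salience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the model of choice by salience of Giarlotta, Petralia, and Watson, every item carries a linear order, and a choice is moody if it can only be explained by pairwise distinct orders. They found moody choices on $39$ items, and proved that the fraction of non-moody choices vanishes in the limit. We show that moody choices on $n\ge2$ items exist exactly when $n\ge6$, and that the fraction of non-moody choices is asymptotic to a positive constant times
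$n!\,(\ln2)^{-n}\prod_{k=2}^n(1-1/k)^{\binom{n-2}{k-2}}$.
Their conjecture that boundedly rational choices are never moody turns out to be false. We also extend their characterization of linear salience, by the absence of conflicting menus, to choice correspondences and random choice.
\end{abstract}

\section*{Introduction}

This paper determines when, and how often, a decision maker (DM) needs a separate rationale for every alternative. We work in the model of \textsl{choice by salience} of Giarlotta, Petralia, and Watson \cite{GPW,GPW23}, henceforth GPW.\footnote{Numbered results of GPW are quoted from \cite{GPW}.} Each item suggests a linear order, and the DM chooses from a menu by maximizing an order suggested by one of its most salient items. Any behavior can be explained in this way, so choices are classified by the number of distinct orders they require. Those requiring as many orders as items are called \textsl{moody}.

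The model refines the \textsl{rationalization by multiple rationales} of Kalai, Rubinstein, and Spiegler \cite{KRS}, in which orders are not attached to items. There, $n-1$ orders always suffice on $n$ items, and almost all choices need that many. GPW prove three theorems about their refinement:
\begin{itemize}
\item[(1)] moody choices exist, the smallest example they know having $39$ items;
\item[(2)] almost all choices are moody, by an argument that combines Ramsey's theorem with R\"odl's packing theorem and states no rate;
\item[(3)] a choice function can be explained with a linear salience order if and only if it has no conflicting menus.
\end{itemize}
We strengthen all three. For the first, a very small example suffices.

\begin{example}[\textit{A moody choice on six items}]\label{ex}
Six dishes are numbered $1,\dots,6$ by increasing price. A diner orders the cheaper of any two dishes, the dearest of any three, and the second cheapest of any four. From the longer menus she orders the underlined dish:
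\[
\ch12345,\quad \ch12346,\quad \ch12356,\quad 124\ch56,\quad 134\ch56,\quad 234\ch56,\quad 12345\ch6 .
\]
\end{example}

We prove that this choice is moody, that it extends to moody choices of every larger size, and that six cannot be lowered. The proofs need no computer search.

We replace the second theorem by an asymptotic formula. If items $a$ and $b$ share their order, then each menu containing both has an item that cannot be chosen. This observation already gives a short proof of (2), with a doubly exponential rate. The formula requires more, namely a description of the families of orders that lose almost nothing else. These turn out to come from permutations of the items.

The third theorem was obtained independently by K{\i}br{\i}s, Masatlioglu, and Suleymanov \cite{KMS}. We remove the hypothesis that a single item is chosen with certainty.

Section~\ref{s:pre} fixes notation. Section~\ref{s:moody} gives the threshold for moodiness (Theorem~\ref{t:six}) and the asymptotic formula (Theorem~\ref{t:asy}). Section~\ref{s:lin} deals with linear salience (Theorem~\ref{t:lin}). Section~\ref{s:lit} settles a conjecture of GPW on models of bounded rationality, and Section~\ref{s:end} says what is left open. Theorem~\ref{t:asy} is proved in Appendix~B, and everything else in Appendix~A.

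\section{Preliminaries}\label{s:pre}

The ground set $X$ has $n\ge2$ items, and its nonempty subsets are \textsl{menus}. A \textsl{choice} $c$ picks an item $c(A)$ from each menu $A$. We write $xyz$ for $\{x,y,z\}$ and $A-x$ for $A\setminus\{x\}$, and we underline the chosen item. The best item of $A$ under a linear order $\rhd$ is $\max(A,\rhd)$, and we say that $\rhd$ \textsl{selects} it. Orders are listed from best to worst.

A \textsl{family} $\LL=(\rhd_x)_{x\in X}$ assigns a linear order on $X$, called a \textsl{rationale}, to each item. Put
\[
\Gamma_\LL(A)=\{\max(A,\rhd_x):x\in A\}.
\]
An item $x\in A$ \textsl{justifies} $A$ if $c(A)=\max(A,\rhd_x)$. The family \textsl{explains} $c$ if every menu is justified, that is, $c(A)\in\Gamma_\LL(A)$ for all $A$. It is \textsl{tied at $ab$} if $a\ne b$ and $\rhd_a=\rhd_b$. We then write $R$ for the common rationale and $T$ for $X\setminus\{a,b\}$.

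A \textsl{rationalization by salience} consists of a family and a salience relation with acyclic strict part, such that each menu is justified by one of its maximally salient items. All items may be equally salient, so the families that occur are precisely those explaining $c$. Hence the definition of GPW reads as follows.

\begin{definition}
A choice is \textsl{moody} if no tied family explains it. The fraction of choices on $n$ items that are not moody is denoted by $F(n)$.
\end{definition}

We compute fractions as probabilities, letting the values $c(A)$ be independent and uniform. If one item is forbidden in each menu containing $ab$, the probability that no forbidden item is chosen is
\[
P_n=\prod_{k=2}^{n}\Big(1-\frac1k\Big)^{\binom{n-2}{k-2}}=\exp\Big(-(1+o(1))\frac{2^{n-1}}{n}\Big).
\]
For instance, $P_2=\frac12$, $P_3=\frac13$, $P_4=\frac16$, and $P_5=\frac1{20}$.

\section{Moodiness}\label{s:moody}

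\subsection{Veto rules}

We begin with two systematic ways of saving a rationale.

\begin{definition}
Let $a\neq b$, and let $y_1,\dots,y_k$ be distinct items of $T$, with $k\ge0$. A \textsl{veto rule} at $ab$ is a map $m$ on the menus containing $ab$, of one of two types.
\begin{itemize}
\item[(I)] There are \textsl{letters} $\ell_0,\dots,\ell_k\in\{a,b\}$ such that $m(A)=\ell_i$ if $y_i$ is the first listed item in $A$, and $m(A)=\ell_0$ if there is none.\footnote{This is a decision list, in the sense of Rivest \cite{Riv}, with positive tests only.}
\item[(II)] $m(A)$ is the first of $y_1,\dots,y_k,b$ that lies in $A$. The roles of $a$ and $b$ may be exchanged.
\end{itemize}
A menu $A\supseteq ab$ with $c(A)=m(A)$ is an \textsl{exception}. If there are none, $c$ \textsl{obeys} $m$.
\end{definition}

An order \textsl{follows} a permutation $\pi$ \textsl{from} $x$ if it begins with $\pi(x),\pi^2(x),\dots,x$.

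\begin{definition}
A family tied at $ab$ is \textsl{cyclic} if there is a permutation $\pi$ such that $\rhd_x$ follows $\pi$ from $x$ for every $x\in T$, and one of the following holds.
\begin{itemize}
\item[(I)] $\pi$ permutes $T\cup\{*\}$, and $R$ follows $\pi$ from $*$. The symbol $*$ stands for $a$ and $b$ in consecutive places, in an order that may vary with the rationale.
\item[(II)] $\pi$ permutes $X-a$, and $R$ begins with $a$ and then follows $\pi$ from $b$. The roles of $a$ and $b$ may be exchanged.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:veto}
Every cyclic family $\LL$ has a veto rule $m$ of the same type such that $\Gamma_\LL(A)=A-m(A)$ if $A\supseteq ab$, and $\Gamma_\LL(A)=A$ otherwise. Every veto rule arises in this way. Hence a choice that obeys a veto rule is not moody.
\end{lemma}

\subsection{The threshold}

\begin{theorem}\label{t:six}
There is a moody choice on $n\ge2$ items if and only if $n\ge6$.
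\end{theorem}

On at most five items, we show that every choice obeys a veto rule. On six items, we show that in Example~\ref{ex} none of the fifteen pairs can be tied.

\subsection{The frequency}

A direct count estimates every class in the classification of GPW. Let $N(n,k)$ be the number of choices explained by a family with at most $k$ distinct rationales. Split $X$ into $k$ parts whose sizes differ by at most one, and let $Q(n,k)$ be the product, over all menus, of the number of parts that the menu meets.

\begin{proposition}\label{p:k}
For $1\le k\le n$ we have $Q(n,k)\le N(n,k)\le k^n(n!)^kQ(n,k)$. Moreover,
\[
P_n\le F(n)\le\binom n2(n!)^{n-1}P_n .
\]
In particular, $F(13)<10^{-7}$.
\end{proposition}

For $k\ge2$, this determines $\ln N(n,k)$ with relative error $O(2^{-n}n^2\ln n)$. For $F(n)$, the gap between the two bounds can be closed.

\begin{theorem}\label{t:asy}
There is a constant $K$, with $0<K<\infty$, such that
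\[
F(n)=(K+o(1))\,\frac{n!}{(\ln2)^n}\,P_n .
\]
\end{theorem}

Up to a constant, the factor $n!/(\ln 2)^n$ counts the veto rules of type I. The proof shows that a typical non-moody choice obeys such a rule apart from a few exceptions, whose number is bounded in probability.

\section{Linear salience}\label{s:lin}

A \textsl{random choice} $\mu$ assigns to each menu $A$ a probability distribution $\mu_A$ on $A$. We regard choices and choice correspondences as the cases in which $\mu_A$ is uniform on the chosen set. A \textsl{Luce rationale} is a total preorder on $X$ together with positive weights on the items. It picks among the best items of a menu with probabilities proportional to their weights.

\begin{definition}
A random choice $\mu$ is \textsl{rationalizable by linear salience (RLS)} if there are a linear salience order on $X$ and a Luce rationale for each item such that every $\mu_A$ is produced by the rationale of the most salient item of $A$.
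\end{definition}

\begin{definition}
For $x\notin A$, the pair $(A,A\cup x)$ is a \textsl{switch} if $\mu_{A\cup x}(A)>0$ and $\mu_{A\cup x}(\,\cdot\mid A)\ne\mu_A$. \textsl{Revealed salience} is defined by $x\vDash y$ if $y\in A$ for some switch $(A,A\cup x)$. Menus $A,B$ are \textsl{conflicting} if $(A,A\cup b)$ and $(B,B\cup a)$ are switches for some $a\in A$ and $b\in B$.
\end{definition}

\begin{theorem}\label{t:lin}
For a random choice $\mu$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\mu$ is RLS;
\item[\rm(ii)] $\vDash$ is asymmetric;
\item[\rm(iii)] no two menus are conflicting.
\end{itemize}
For a correspondence, the rationales can be taken to be total preorders with equal weights. For a choice function, they can be taken to be linear orders.
\end{theorem}

The case of choice functions is Theorem~3 of GPW, and the Single Reversal theorem of \cite{KMS}. Lim \cite{Lim}, who traces the model back to Rubinstein and Salant, treats correspondences by postulating a candidate reference item in every menu. He also notes that the pairwise condition does not carry over to structural axioms such as Independence. Theorem~\ref{t:lin} shows that it does carry over to Luce's choice axiom, which characterizes a single Luce rationale \cite{Canon}.

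\section{Relations with bounded rationality}\label{s:lit}

In their concluding section, GPW conjecture that no choice explained by an existing testable model of bounded rationality is moody. The answer depends on the model. We recall four that they discuss.

In a \textsl{choice with limited attention} \cite{MNO}, a linear order is maximized over a nonempty set $\psi(A)\subseteq A$, where $\psi(A-x)=\psi(A)$ whenever $x\notin\psi(A)$. In \textsl{order rationalization theory} \cite{CFS}, or \textsl{overwhelming choice} \cite{LMNO}, the condition on $\psi$ is instead that $\psi(B)\cap A\subseteq\psi(A)$ for $A\subseteq B$. A \textsl{sequentially rationalizable} choice \cite{MM07} discards dominated items according to a fixed sequence of asymmetric relations. A \textsl{list-rational} choice \cite{Yil} goes through the menu in a fixed order, comparing each item with the current winner.

\begin{proposition}\label{p:conj}
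\begin{itemize}
\item[\rm(i)] Choices with limited attention, sequentially rationalizable choices, and list-rational choices are never moody.
\item[\rm(ii)] For all large $n$, some moody choice is consistent with order rationalization theory.
\end{itemize}
\end{proposition}

Thus the conjecture is false. The choices in (ii) satisfy Weak WARP, which characterizes basic rationalization theory \cite{CFS} and the model categorize-then-choose \cite{MM12}. So it fails for these two models as well.

\section{Concluding remarks}\label{s:end}

Moodiness does not need a large ground set. It is possible on six items, and nearly universal on thirteen. Two questions remain open. We prove that the constant $K$ exists, but we do not evaluate it. For a general number $k$ of rationales, we determine $N(n,k)$ only up to the factor in Proposition~\ref{p:k}.

\section*{Appendix A: Proofs}

\pf{Lemma~\ref{l:veto}}
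An order that follows $\pi$ from $x\in A$ selects the next point of $A$ on the cycle of $x$. If $A\not\supseteq ab$, the map $x\mapsto\max(A,\rhd_x)$ is therefore a permutation of $A$ (in type II, $a$ selects itself). Now let $A\supseteq ab$.

In type I, write the cycle of $*$ as $*\to y_k\to\dots\to y_1\to*$. Let $\ell_i$ be the worse of $a,b$ under $\rhd_{y_i}$, and $\ell_0$ the worse under $R$. All items of $A\cap T$ are selected. Only the predecessor of $*$ in $A$ selects from $ab$, and it omits $m(A)$.

In type II, write the cycle of $b$ as $b\to y_1\to\dots\to y_k\to b$. Since $R$ selects $a$, the only omitted item is the successor of $b$ in $A$, which is $m(A)$. In both types the list and the letters can be prescribed freely.\qed

\pf{Theorem~\ref{t:six}}
We first treat $n\le5$. Suppose that $c$ obeys no veto rule. Write $[ab,Y]$ for the set of menus $A$ with $ab\subseteq A\subseteq Y$.

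\begin{lemma}\label{l:cover}
For every pair $ab$:
\begin{itemize}
\item[\rm(I)] there is $Y\supseteq ab$ such that the menus of $[ab,Y]$ from which $a$ is chosen cover $Y$, and so do those from which $b$ is chosen;
\item[\rm(II)] there is $Y\supseteq ab$ each of whose items is chosen from some menu of $[ab,Y]$.
\end{itemize}
In both cases $|Y|\ge4$. If $Y=abyz$ in {\rm(I)}, then one of $a,b$ is chosen from $Y$, and the other from both $aby$ and $abz$.
\end{lemma}

\begin{proof}
Suppose (I) fails, and start with $Y=X$. While $Y\ne ab$, there are $y\in Y\cap T$ and a letter that is chosen from no menu of $[ab,Y]$ containing $y$. List $y$ with this letter, delete it from $Y$, and repeat. Finally take $\ell_0\ne c(ab)$. Then $c$ obeys the resulting rule of type I.

If (II) fails, repeatedly list and delete an item that is chosen from no menu of $[ab,Y]$, stopping when that item is $a$ or $b$. Then $c$ obeys a rule of type II. The last assertions follow by inspecting the at most four menus of $[ab,Y]$ when $|Y|\le4$.
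\end{proof}

This excludes $n\le3$. It also excludes $n=4$, by taking a pair that avoids $c(X)$. Let $n=5$, and put $e=c(X)$ and $f(x)=c(X-x)$. The map $f$ has no fixed point.

\begin{lemma}\label{l:five}
If $a\ne b$, $b\ne e$, and $b\notin f(T)$, then one of the following holds.
\begin{itemize}
\item[\rm(A)] We can write $T=xyz$ so that $f(x)=a$, $f(y)=z$, $c(aby)=c(abz)=b$, and either $c(abx)=x$ or $\{e,f(z)\}=\{x,y\}$.
\item[\rm(B)] $a=e$, $f(T)=T$, and $c(abt)=b$ for all $t\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Within $[ab,X]$, the item $b$ is chosen only from menus of size at most three. By (I), either $T=xyz$ with $f(x)=a$ and $c(aby)=c(abz)=b$, or else $a=e$ and $c(abt)=b$ for all $t\in T$. In the second case, items of $T$ are chosen only from menus of size four, so (II) forces $f(T)=T$.

In the first case, consider the set $Y$ in (II). It is not $X-x$. If $Y=X-y$, then $f(y)=z$ and $c(abx)=x$; the case $Y=X-z$ is symmetric. If $Y=X$, then $y,z\in\{e,f(y),f(z)\}$, so by symmetry we may assume $f(y)=z$. Then either $c(abx)=x$ or $\{e,f(z)\}=\{x,y\}$.
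\end{proof}

\step{Case 1: some $b\ne e$ is not a value of $f$.}
Lemma~\ref{l:five} applies to every $a\ne b$. Suppose (B) holds for $a=e$. Name the other three items so that $f$ acts as $e\to1\to2\to3\to1$. For $a=2$, (A) requires $x=1$ and $yz=\{e,3\}$. This is impossible, as $f(e)=f(3)=1$.

So (A) holds for every $a$, and $f$ permutes $X-b$. If this permutation consists of two transpositions, let $ax$ be the one avoiding $e$. Then (A) for $a$ gives $c(abx)=x$, while (A) for $x$ gives $c(abx)=a$. If it is a $4$-cycle, then $y=f(a)$ in (A), so $b$ is chosen from $\{a,b,f(a)\}$ for every $a$. In particular $c(abx)=b$, and (A) gives $e=f(a)$ for every $a$, which is absurd.

\step{Case 2: every $b\ne e$ is a value of $f$.}
Lemma~\ref{l:five} applies whenever $b\ne e$ has the single preimage $a$. If $ab$ is a $2$-cycle into which no other item is mapped, (A) fails, and so $e\in ab$. This leaves three shapes for $f$.

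(a) \textit{A $2$-cycle containing $e$, and a $3$-cycle $C$.} For each arc $a\to b$ of $C$, (A) says that $c(C)$ is the third item of $C$. This is impossible.

(b) \textit{A $5$-cycle $e=0\to1\to2\to3\to4\to0$.} Here (B) never holds. Condition (A) gives $c(012)=1$ for $(a,b)=(0,1)$, and $c(012)=0$ for $(a,b)=(1,2)$.

(c) \textit{A path $e=0\to1\to2\to3\to4$ with $f(4)\in\{1,2,3\}$.} If $f(4)=1$, both (A) and (B) fail for $(2,3)$. If $f(4)=3$, both fail for $(0,1)$. So $f(4)=2$, and (A) for $(2,3)$ has $(x,y,z)=(4,0,1)$. It gives $c(123)=3$ and $c(234)=4$. Now $3$ is chosen from no menu containing $24$. Thus (II) for this pair requires $Y=0124$, and $c(0124)=4$ forces $c(124)=1$. The only menu properly containing $12$ from which $2$ can be chosen is then $0123$, since (B) for $(0,1)$ gives $c(012)=1$. So (I) for the pair $12$ requires $Y=0123$ and $c(123)=1$, a contradiction.

\medskip
By Lemma~\ref{l:veto}, no choice on at most five items is moody.

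We turn to $n\ge6$. Let $X=\{1,\dots,n\}$, and let $c$ pick the smallest of two items, the largest of three, and the second smallest of four. Suppose that a family tied at $ab$ explains $c$, where $a<b$. Then $a\R b$. Call an item of $T$ \textsl{low} if it is smaller than $b$, and \textsl{high} otherwise. We shall use five facts, the first without further mention.

\begin{itemize}
\item[(F1)] \textit{If $z$ is low, then $b\rhd_z a,z$ and $z\R b$.} Indeed, $az\ch b$ must be justified by $z$, and then $\ch zb$ by $R$. So in a menu containing $b$, a low item justifies neither its own choice nor that of $a$. Also, $R$ never justifies the choice of $b$ over a smaller item.
\item[(F2)] \textit{If $z\ne z'$ are low and $z\rhd_{z'}b$, then $b\rhd_z z'$.} Only $z$ can justify $zz'\ch b$.
\item[(F3)] \textit{If $z\ne z'$ are low, $a\R z$, and $c(abzz')=z$, then $z\rhd_{z'}b$ and $b\rhd_z z'$.} Only $z'$ can justify this menu, and (F2) applies.
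\item[(F4)] \textit{There are no distinct low $x,y,z$ with $a\R x,y,z$ and choices $abx\ch y$, $abx\ch z$, $ab\ch xyz$.} By (F3), $b\rhd_y x$ and $b\rhd_z x$, so nothing justifies the last menu.
\item[(F5)] \textit{A high item $h$ is either \textsl{up}, meaning $h\R a$ and $a,b\rhd_h h$, or \textsl{down}, meaning $b\R h$ and $h\rhd_h a,b$.} If $h\R a$, then $h$ justifies $\ch ah$ and $\ch bh$. Otherwise $h$ justifies $ab\ch h$, and so $R$ justifies $\ch bh$.
\end{itemize}

\begin{lemma}\label{l:ex}
The choice in Example~\ref{ex} is moody.
\end{lemma}

\begin{proof}
We derive a contradiction for each pair $(a,b)$.

\step{Pairs with $b\le4$.}
Call a high item $h$ \textsl{loyal} if $b\rhd_h a,h$. A loyal item is up. For any two high items, $a\ch bhh'$ is justified by $h$ or $h'$. So at most one high item $k$ is not loyal, and then $b\rhd_h k$ for every other high $h$. If $a$ is chosen from a menu containing $b$ and a loyal item, only $k$ can justify it.

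One of $5,6$ is loyal; call it $h$. If $a\ge2$, nothing justifies $1\ch abh$. If $(a,b)=(1,4)$, nothing justifies $\ch1234h$. If $a=1$ and $b\le3$, then $k$ justifies both $\ch12345$ and $\ch12346$. Hence $k\le4$, the top of $\rhd_k$ is $1$, and $k$ is up. Only $R$ can justify $1k\ch5$, so $5\R k$. Now nothing justifies $b\ch k56$.

\step{Pairs $(1,6)$, $(2,6)$, $(4,6)$, $(5,6)$.}
Apply (F4) as follows.
\begin{center}
\begin{tabular}{c|l|c}
$a$ & menus showing that $a\R x,y,z$ & $(x,y,z)$\\ \hline
$1$ & $\ch12346,\ \ch12356$ & $(5,3,4)$\\
$2$ & $1\ch236,\ 1\ch246,\ 1\ch256$ & $(5,3,4)$\\
$4$ & $1\ch456,\ 2\ch456,\ 3\ch456$ & $(1,2,3)$\\
$5$ & $134\ch56,\ 234\ch56$ & $(1,2,3)$
\end{tabular}
\end{center}

\step{Pair $(3,6)$.}
The menus $1\ch346$ and $2\ch356$ put $3$ at the top of $R$. By (F3), $1\ch236$ and $3\ch456$ give $6\rhd_2 1$ and $6\rhd_4 5$. So $5$ justifies $\ch12356$, and $1$ justifies $134\ch56$. Thus $1\rhd_5 6$ and $5\rhd_1 6$, against (F2).

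\step{Pair $(1,5)$.}
The menu $\ch12345$ gives $1\R2,3,4$. For $z=2,3,4$, the menu $1\ch z56$ is then justified by $6$, so $z\rhd_6 1,5,6$. Hence $R$ justifies $\ch12356$, and $6$ is down. Each $z5\ch6$ is justified by $z$, so $6\rhd_z5$. Now nothing justifies $134\ch56$.

\step{Pair $(2,5)$.}
The menus $1\ch235$ and $1\ch245$ give $2\R1,3,4$. Then $\ch12$ gives $1\rhd_1 2$, the menu $2\ch356$ gives $3\rhd_6 2,5,6$, and $2\ch345$ gives $3\rhd_4 5$. So $3$ justifies $234\ch56$, and $5\rhd_3 6$. Therefore $R$ justifies $35\ch6$, and $6$ is up. Next, $1\ch256$ gives $2\rhd_6 1$, so $3$ justifies $\ch12356$, and $1\rhd_3 2$. Now nothing justifies $1\ch236$.

\step{Pair $(3,5)$.}
The menus $1\ch345$ and $2\ch345$ give $3\R1,2,4$. By (F3), $1\ch235$ gives $5\rhd_2 1$. So $4$ justifies $\ch12345$ and $6$ justifies $\ch12356$, whence $1\rhd_4 5$ and $1\rhd_6 3,5,6$. Then $R$ justifies $1\ch356$, and $6$ is down. Hence $15\ch6$ gives $6\rhd_1 5$. Now nothing justifies $134\ch56$.

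\step{Pair $(4,5)$.}
If $6$ is down, the menus $z\ch456$ with $z\le3$ give $4\R1,2,3$, and (F4) applies to $(1,2,3)$. So $6$ is up, and the same menus put $4$ at the top of $\rhd_6$. We make three deductions.

(a) \textit{If $y$ is low and $y\R6$, then $6$ is the top of $\rhd_y$, and $6\R z$ for the other low $z$.} Indeed, $y5\ch6$ gives $6\rhd_y5$. So $z$ justifies $yz4\ch56$, whence $5\rhd_z6$, and $z5\ch6$ gives $6\R z$. Only $y$ is left to justify $12345\ch6$.

(b) \textit{We have $6\R1$.} Otherwise (a) shows that $1\R2,4$ and that $6$ is the top of $\rhd_1$. Then $1$ justifies $1\ch245$ and $2$ justifies $1\ch246$. So $2\rhd_1 4$ and $2\rhd_2 4$, and nothing justifies $12\ch4$.

(c) \textit{If $z\in\{2,3\}$ and $1\rhd_z z,4,6$, then $6\rhd_6 1$ and $5\rhd_z1$.} By (a), $6\R z$. So $1$ justifies $1\ch z46$, and $z\rhd_1 4,6$. Then $1z\ch6$ gives $6\rhd_6 1$, and $1z\ch4$ gives $4\R z$. Finally, (F3) applied to $1\ch z45$ gives $5\rhd_z1$.

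By (b), $\ch12356$ is justified by $2$, $3$, or $6$. If $z\in\{2,3\}$ justified it, then $1\rhd_z z,6$ and $1\rhd_z5\rhd_z4$, against (c). So $1\rhd_6 6$. By (b) and (c), only $1$ can justify $\ch12346$, so $1\rhd_1 2,3,6$. By (a), $6\R z$ for some $z\in\{2,3\}$. Then $z$ justifies $1\ch z46$, so $z\rhd_z6$. Now nothing justifies $1z\ch6$.
\end{proof}

We finish by induction. Let $n\ge7$. Extend the moody choice on $\{1,\dots,n-1\}$, keeping the same pattern on menus of size at most four. Put $H=\{n-3,n-2,n-1\}$, and set
\[
c(\{1,2,3,z,n\})=1\quad(z\in H),\qquad c(H\cup\{z,n\})=n-1\quad(z\le3).
\]
The other new values are arbitrary. A tie with $b<n$ would restrict to the smaller ground set, so let $b=n$.

If $a\le3$, then $a\R z$ for all $z\in H$: use $\{1,2,3,z,n\}$ when $a=1$, and $\{1,a,z,n\}$ otherwise. So (F4) applies to $(n-1,n-3,n-2)$. If $a\ge4$, then $a\R z$ for all $z\le3$: use $H\cup\{z,n\}$ when $a=n-1$, and $\{z,a,n-1,n\}$ otherwise. So (F4) applies to $(1,2,3)$. Theorem~\ref{t:six} follows.\qed

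\pf{Proposition~\ref{p:k}}
Group the items by their rationales into $k$ parts, some possibly empty. Then $|\Gamma_\LL(A)|$ is at most the number of parts met by $A$. Equality holds for every $A$ if each rationale ranks its own part first. The family explains $\prod_A|\Gamma_\LL(A)|$ choices, which gives the lower bounds.

If two parts have sizes $u\ge v+2$, move an item from the first to the second. The number $(2^u-1)(2^v-1)$ of subsets of their union that meet both increases, and only the empty set meets neither. So the product is largest for the balanced partition. There are at most $k^n(n!)^k$ families with at most $k$ rationales, and at most $\binom n2(n!)^{n-1}$ tied families. This gives the upper bounds.

The menus containing $ab$ have mean size $(n+2)/2$, so Jensen's inequality gives $P_n\le(n/(n+2))^{2^{n-2}}$. Hence $\ln F(13)\le275-293=-18$.\qed

\pf{Theorem~\ref{t:lin}}
Statement (iii) rephrases (ii). Call an inclusion $A\subseteq B$ \textsl{consistent} if $\mu_B(v)=\mu_B(A)\mu_A(v)$ for all $v\in A$. Consistency is transitive, and a switch is an inconsistent one-item enlargement. Adding items one at a time, we get:
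\begin{equation}\label{e:cons}
\text{if $y\in A\subseteq B$ and no $v\in B\setminus A$ has $v\vDash y$, then $A\subseteq B$ is consistent.}
\end{equation}
A single Luce rationale is consistent on all inclusions. So under (i), a switch $(A,A\cup x)$ makes $x$ more salient than all of $A$, and (ii) holds.

Assume (ii). Suppose that $\vDash$ has a cycle, and let $Y$ be a shortest one. It has at least three items and no chords. Take $y$ with $\mu_Y(y)>0$, and let $x\vDash y\vDash z$ along the cycle. By \eqref{e:cons}, $xyz\subseteq Y$ is consistent, so $\mu_{xyz}(y)>0$.

Take a switch $(A,A\cup x)$ with $y\in A$. Then $z\notin A$, and no $v\in A$ has $v\vDash x$. Put $D=A\cup xz$. By \eqref{e:cons}, $xyz\subseteq D$ is consistent. It follows that $\mu_D(A)>0$, for otherwise $\mu_D(xyz)=1$ and $\mu_D(y)=\mu_{xyz}(y)>0$. Since $z\nvDash y$ and $x\nvDash z$, the inclusions $A\subseteq A\cup z\subseteq D$ and $A\cup x\subseteq D$ are consistent. So both $\mu_A$ and $\mu_{A\cup x}$ are conditionals of $\mu_D$, and $(A,A\cup x)$ is not a switch. This contradiction shows that $\vDash$ extends to a linear order, which we take as the salience order.

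Fix $x$, and let $D_1$ consist of $x$ and the less salient items. Let $S_i$ be the support of $\mu_{D_i}$ and $D_{i+1}=D_i\setminus S_i$, stopping when $x\in S_k$. The rationale of $x$ has top indifference classes $S_1,\dots,S_k$, with weights proportional to $\mu_{D_i}$ on $S_i$. It ranks the other items linearly below them. If $x$ is the most salient item of $A$, and $S_i$ is the first class meeting $A$, then $A\subseteq D_i$ is consistent by \eqref{e:cons}. So $\mu_A=\mu_{D_i}(\,\cdot\mid A)$, which proves (i). For a correspondence the weights can all be equal, and for a choice function each $S_i$ is a singleton.\qed

\pf{Proposition~\ref{p:conj}}
(i) By Lemma~\ref{l:veto}, it is enough to find two items one of which is never chosen when both are present. Under limited attention, take the two worst items $a,b$. If $A\supseteq ab$ and $c(A)\in ab$, then $\psi(A)\subseteq ab$, and deleting the other items gives $c(A)=c(ab)$. For a sequentially rationalizable choice, take a pair related by the first nonempty relation. For a list-rational choice, take the first two items of the list.

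(ii) Fix a linear order, and let $q=\lfloor n/2\rfloor+1$. Let $c$ pick the best item from menus of size below $q$, the worst from menus of size above $q$, and a random item from menus of size $q$. Put $\psi(A)=A$ if $|A|<q$. Otherwise let $\psi(A)$ consist of $c(A)$ and the worst item of $A$. This is an order rationalization of $c$. The probability that $c$ is not moody is at most $\binom n2(n!)^{n-1}(1-1/q)^{\binom{n-2}{q-2}}$, which tends to zero.\qed

\section*{Appendix B: Proof of Theorem~\ref{t:asy}}

We first show that only families close to cyclic ones matter. We then discard two of the three possible cycle structures, and count the choices explained by the third. Throughout, $n$ is large, and
\[
M_n=\frac{n!}{(\ln2)^n},\qquad s=\lceil3\log_2n\rceil,\qquad \eta_t=\exp(-2^{t-3}/t).
\]

\subsection*{Reduction to nearly cyclic families}

Given a family tied at $ab$, a menu is \textsl{defective} if the rationales of two of its items $x\ne y$, with $xy\ne ab$, select the same item from it.

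\begin{lemma}\label{l:local}
Fix a veto rule at $ab$, a set $W\supseteq ab$, and a family on $W$ tied at $ab$. The probability that all exceptions are subsets of $W$ and that the family explains $c$ on $W$ is at most $P_n$. It is at most $\eta_tP_n$ if the family has a defective menu of size $t$.
\end{lemma}

\begin{proof}
Every menu containing $ab$ loses an option. If $x$ and $y$ both select $z$ from a defective menu of size $t$, then each submenu containing $xyz$ loses a further option. There are at least $2^{t-3}$ of them, and each contributes a factor at most $1-1/t$.
\end{proof}

Take $W=X$. The tied families with a defective menu of size at least $s$ contribute at most $n^2(n!)^n\eta_sP_n=o(P_n)$ to $F(n)$. From now on, $\LL$ is a tied family with no such menu.

We compare $\LL$ with a cyclic family $\LL^0=(\rhd^0_x)$. Say that $\rhd_x$ \textsl{deviates} on $A\ni x$ if $\max(A,\rhd_x)\ne\max(A,\rhd^0_x)$. A cycle is \textsl{long} if it has at least $n-s$ points. There is at most one long cycle.

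\begin{lemma}\label{l:near}
One can choose $\LL^0$ so that, whenever $\rhd_x$ deviates on $A$, the menu $A$ lies in the last $s$ places of $\rhd_x^0$. In type I, the rationales on the cycle of $*$ rank $a$ against $b$ alike in both families. Only rationales on a long cycle can deviate, and at most one of them deviates on a given menu, counting $R$ once.
\end{lemma}

\begin{proof}
If $|Y|\ge s$ and $Y\not\supseteq ab$, then $\pi_Y(x)=\max(Y,\rhd_x)$ defines a permutation of $Y$. If $|Y|>s$, then $\pi_{Y-y}$ arises from $\pi_Y$ by deleting $y$ from its cycle. Indeed, items not mapped to $y$ keep their images, and this leaves at most one image free. In particular, $\pi_{X-b}$ and $\pi_{X-a}$ arise by inserting $a$ and $b$, respectively, into $\pi_T$.

If the top of $R$ is $z\in T$, both are inserted just before $z$. Insert $*$ there, and take $\LL^0$ of type I, with $a$ and $b$ ordered as in $\LL$. Otherwise the top of $R$ is $a$, say, and $\pi_{X-b}$ fixes $a$. Take $\LL^0$ of type II with $\pi=\pi_{X-a}$. In both cases, deletion shows that nothing deviates on a menu of size at least $s$ that omits $a$ or $b$.

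For $A\supseteq ab$, the best items of $A-a$ and $A-b$ determine the best item of $A$, unless they are $b$ and $a$. In that event the two families rank $a$ against $b$ alike; in type II it can only happen for $R$. Thus
\begin{equation}\label{e:down}
\text{a rationale that deviates on $A\supseteq ab$ deviates on $A-a$ or on $A-b$.}
\end{equation}
So nothing deviates on a menu of size above $s$. If $\rhd_x$ deviates on $A$, it also deviates on the shortest final segment of $\rhd^0_x$ containing $A$. This segment therefore has at most $s$ items. As it contains $x$, the cycle of $x$ is long, and $A$ meets that cycle within an arc of at most $s$ points ending at $x$. Only one point of $A$ can have this property.
\end{proof}

Let $m$ be the veto rule of $\LL^0$. If $\LL$ explains $c$, every exception is justified by a deviating rationale. There are three cases:
\begin{itemize}
\item[(1)] $\LL^0$ has type II, and its long cycle, if any, contains $b$;
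\item[(2)] $\LL^0$ has a long cycle contained in $T$;
\item[(3)] $\LL^0$ has type I, and its long cycle, if any, contains $*$.
\end{itemize}

\subsection*{Two negligible cases}

\begin{lemma}\label{l:neg}
The families in cases {\rm(1)} and {\rm(2)} contribute $o(M_nP_n)$ to $F(n)$.
\end{lemma}

\begin{proof}
In case (1), let $W$ consist of the items off the long cycle and those at distance less than $s$ from $b$ on it. If there is no long cycle, let $W=ab$. All exceptions lie in $W$, and $|W|\le3s$. There are at most $n\cdot n!$ triples $(a,b,\pi)$, and at most $((3s)!)^{3s}=e^{o(n)}$ families on $W$. By Lemma~\ref{l:local}, the contribution is at most $n!\,e^{o(n)}P_n$.

In case (2), let $C$ be the long cycle, $Z=X\setminus C$, and $r=|Z|$, so that $2\le r\le s$. The value $m(A)$ lies in $Z$ and depends only on $A\cap Z$. The rule $m$ takes at most $r-1$ values. There are $e^{o(n)}$ pairs $(Z,m)$, so we fix one.

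For $x\in C$, let $x_0=x,x_1,\dots,x_s$ run backwards along $C$. Put
\[
\WW_x=\{A:\ x\in A\subseteq Z\cup\{x_0,\dots,x_s\}\}.
\]
These collections are disjoint, and they contain all exceptions. The \textsl{level} of $A\in\WW_x$ is the largest $j$ with $x_j\in A$, and we set $\phi(A)=x_j$. By Lemma~\ref{l:near}, only $x$ can justify the choice of $\phi(A)$ or of $m(A)$ from $A$.

If $\WW_x$ contains exceptions, let $U=U_x$ be their union, $o=o_x=\max(U,\rhd_x)$, and $\rho=\rho_x=|U\cap C|-1$. Otherwise let $\rho_x=0$. The item $o$ is chosen from every exception in $\WW_x$ containing it, so it is a value of $m$. Within $\WW_x$:
\begin{itemize}
\item[(a)] if $o\in A$ and $\phi(A)\in U$, then $c(A)\ne\phi(A)$;
\item[(b)] if $ab\subseteq A\not\subseteq U$, then $c(A)\ne m(A)$;
\item[(c)] some exception $A\subseteq U$ has the same level as $U$.
\end{itemize}

\step{Suppose first that $\sum_x\rho_x\le0.99n$.}
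For each $x$ with exceptions, record $o_x$ and list $(U_x\cap C)-x$ by level. We do not record the cyclic order. There are at most $(s+1)^n4^nn^{0.99n}$ records. A record determines the disjoint collections $\{A:x\in A\subseteq U_x\cup Z\}$ and the map $\phi$ on them. In each collection and for each size, at least as many menus contain $o_x$ as contain $ab$. So (a), together with the absence of exceptions elsewhere, has probability at most $P_n$. The contribution is at most $n^{(0.99+o(1))n}P_n$, which is negligible.

\step{Suppose now that $\sum_x\rho_x>0.99n$.}
Fix the cyclic order, in at most $n!$ ways. Let $w(U,o)$ be the probability of (a)--(c), divided by $\prod_{ab\subseteq A\in\WW_x}(1-1/|A|)$. Put $\Phi=1+\sum2^\rho w(U,o)$, summing over the pairs $(U,o)$ that can occur. By independence of the collections $\WW_x$, the contribution is at most
\[
e^{o(n)}\,n!\,2^{-0.99n}\,\Phi^n P_n .
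\]
Since $2.8/2^{0.99}<1.41<1/\ln2$, it remains to prove that $\Phi\le2.8$.

Put $p_0=\frac12$, and for $j\ge1$ put
\[
p_j=\frac{P_{j+2}}{P_{j+1}}=\prod_i\Big(1-\frac1{i+3}\Big)^{\binom{j-1}i}.
\]
Then $p_1,\dots,p_5$ equal $\frac23,\frac12,\frac3{10},\frac3{25},\frac4{175}$. The ratio $p_{j+1}/p_j=\prod_i(1-\frac1{i+4})^{\binom{j-1}i}$ decreases for $j\ge1$. Comparison with a geometric series gives
\begin{equation}\label{e:tail}
\sum_{j\ge5}p_j<0.03,\qquad\sum_{j\ge4}p_j^2<0.015,\qquad\prod_{j\ge3}(1+2p_j)<2.11 .
\end{equation}
The product of $1-1/|A|$ over the menus $A\in\WW_x$ with $\phi(A)\in U$, $b\in A$, and $a\notin A$ is
\[
\beta(U)=P_r\prod_{j\ge1,\ x_j\in U}p_{j+r-2}.
\]
On each level, the menus containing $o$ have the same sizes as those containing $b$. Using (a) when $\phi(A)\in U$ and (b) otherwise, we obtain
\begin{equation}\label{e:crude}
w(U,o)\le\beta(U).
\end{equation}

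When $U\cap Z=ab$ we have $o=m(ab)$, say $o=b$, and we can compute $w$ exactly. The menus that contain $b$ but not $a$ contribute $\beta(U)$. A menu $A\supseteq ab$ with $\phi(A)\in U$ and $A\not\subseteq U$ loses two options, and contributes $1-1/|A-a|$. These factors multiply to $\beta(U)/P_{\rho+2}$, the denominator accounting for the subsets of $U$. Given (a) and (b), condition (c) has probability $1-p_\rho$. Hence
\begin{equation}\label{e:fine}
w(U,o)=(1-p_\rho)\,\beta(U)^2/P_{\rho+2}\qquad\text{if }U\cap Z=ab.
\end{equation}

\textit{Let $r=2$.} Denote by $\sigma_\rho$ the elementary symmetric functions of $p_1^2,p_2^2,\dots$. By \eqref{e:tail}, they are at most the coefficients of $(1+\frac49z)(1+\frac14z)(1+0.09z)e^{0.015z}$. So $\sigma_1<0.8$, $\sigma_2<0.186$, and $\sigma_3<0.0128$. By \eqref{e:fine}, the terms of $\Phi-1$ with $\rho=0,1,2,3$ sum respectively to
\[
\tfrac14,\qquad\tfrac12\sigma_1<0.4,\qquad3\sigma_2<0.56,\qquad28\sigma_3<0.36 .
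\]
By \eqref{e:crude}, the terms with $\rho\ge4$ total at most half the sum of the coefficients of degree at least $4$ in $(1+\frac43z)(1+z)(1+0.6z)(1+0.24z)e^{0.06z}$. That sum is less than $9.84-9.53=0.31$. Thus $\Phi<2.73$.

\textit{Let $r=3$.} If $U\cap Z=ab$, then \eqref{e:fine} is at most $\frac49(\frac9{16})^\rho$ times its value for $r=2$. These terms total at most $\frac49(0.25)+\frac14(0.4)+\frac9{64}(1.08)<0.37$. If $U\supseteq Z$, some exception contains $Z$, and so $o=m(Z)$. By \eqref{e:crude}, these terms total at most $P_3\prod_{j\ge2}(1+2p_j)<1.41$. Thus $\Phi<2.78$.

\textit{Let $r\ge4$.} Then $(r-1)P_r\le\frac12$, so \eqref{e:tail} and \eqref{e:crude} give $\Phi<1+2.11/2$.
\end{proof}

\subsection*{The main case}

Let $\MM$ be the set of veto rules of type I, over all pairs. The list of such a rule can be completed by appending the unlisted items of $T$ with the letter $\ell_0$. The maximal runs of equal letters in a complete list are the \textsl{blocks} of the rule. They depend only on the rule: the first consists of those $y$ for which $m$ is constant on the menus containing $aby$, and the others are found recursively. So a rule corresponds to a pair, an ordered partition of $T$, the first letter, and the value $m(ab)$.

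Let $\Omega_N$ be the number of ordered partitions of $N$ items. We recall a standard description. Let $\xi_1,\xi_2,\dots$ be independent, with $\Pr(\xi_i=k)=(\ln2)^k/k!$ for $k\ge1$. By the multinomial formula, $\Omega_N/M_N$ is the probability that some partial sum equals $N$. Conditionally on this event, the summands are distributed as the block sizes of a uniform ordered partition. The probability tends to $1/(2\ln2)$ by the renewal theorem. Thus
\begin{equation}\label{e:count}
\Omega_N\le M_N,\qquad|\MM|=4\binom n2\Omega_{n-2}\sim(\ln2)M_n .
\end{equation}

Take a cyclic family of type I. Consider those rationales on the cycle of $*$ whose last $t$ places contain both $a$ and $b$. A \textsl{$t$-perturbation} is obtained by rearranging the last $t$ places of these rationales. Recall that $\rhd^0_{y_i}$ reads
\[
y_{i-1},\dots,y_1,*,y_k,\dots,y_i,\ \text{unlisted items},
\]
and that the common rationale reads $y_k,\dots,y_1,*$, followed by the unlisted items. So deviations occur only inside the \textsl{window}, which consists of $a$, $b$, and the first $t$ and last $t$ entries of the completed list. Let $E^t_m$ be the event that $c$ is explained by a $t$-perturbation of a cyclic family of type I with rule $m$. These events increase with $t$, and $E^0_m$ is the event that $c$ obeys $m$.

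\begin{lemma}\label{l:pert}
There are numbers $\delta_t\to0$ such that, for each fixed $t\ge2$,
\[
0\le F(n)-\Pr\Big(\bigcup_{m\in\MM}E^t_m\Big)\le(\delta_t+o(1))M_nP_n .
\]
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, by Lemma~\ref{l:neg}, let $c$ be explained by a family in case (3). Replace every rationale that deviates on no menu containing $ab$ by its counterpart in $\LL^0$. At most one rationale deviates on a given menu, so any $\Gamma_\LL(A)$ that changes becomes $A$. Hence $c$ is still explained.

If no deviation remains, $c$ obeys $m$. Otherwise let $u\le s$ be the largest size of a menu containing $ab$ on which a rationale deviates. Consider a rationale $\rhd_x$ that was not replaced. As in Lemma~\ref{l:near}, the last $u$ places of $\rhd^0_x$ contain $a,b,x$. There is no deviation on longer final segments, so $\rhd_x$ and $\rhd_x^0$ agree in their first $n-u$ places. The family is thus a $u$-perturbation. By \eqref{e:down}, its window contains a menu of size $u-1$ that omits $a$ or $b$ and carries a deviation. This menu is defective, since exactly one value of a permutation has been changed.

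A rule and a window are specified by the pair, the $2u$ extreme entries with their letters, $\ell_0$, and the blocks and first letter of the middle of the list. By \eqref{e:count}, there are at most $4^{u+1}M_n$ possibilities. Lemma~\ref{l:local} now gives the claim with
\[
\delta_t=\sum_{u>t}4^{u+1}\big((2u+2)!\big)^{2u+2}\eta_{u-1},
\]
which is the tail of a convergent series.
\end{proof}

Fix $t\ge0$. Let $W_m$ consist of $a$, $b$, and the first $t$ and last $t$ blocks of $m$. It contains every window for $m$. Given $\omega\ge2$, call $m$ \textsl{tame} if $|W_m|\le\omega$. For distinct rules at the same pair, let $d(m,m')$ be the largest size of a menu on which they disagree. For rules at different pairs, let $d(m,m')=n$.

\begin{lemma}\label{l:pairs}
The sum of $\Pr(E^t_m\cap E^t_{m'})$ over distinct tame rules with $d(m,m')=d$ is at most $C_\omega\,(2d)!\,\exp(-2^{d-4}/d)\,M_nP_n$, where $C_\omega$ depends only on $\omega$.
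\end{lemma}

\begin{proof}
If two rules at $ab$ disagree on a menu of size $d$, they disagree on all its submenus that contain $a$, $b$, and the at most two deciding items. If the pairs differ, $2^{n-3}$ menus are subject to $m'$ and not to $m$. In both cases, obeying both rules has probability at most $P_n\exp(-2^{d-4}/d)$. Ignoring the at most $2^{\omega+1}$ subsets of $W_m$ and $W_{m'}$ changes this bound by a factor depending only on $\omega$.

It remains to show that there are $O((2d)!\,M_n)$ pairs of rules. For $d=n$ this follows from \eqref{e:count}. For $d<n$ the rules share their pair and their first letter. Remove their common initial blocks, leaving a set $Y\subseteq T$ of size $u$. If $u>0$, the next blocks $B,B'$ differ, say with $|B'|\le|B|$. The rules then disagree on $(Y\setminus B')\cup ab$, so
\begin{equation}\label{e:blocks}
|Y\setminus B|\le|Y\setminus B'|\le d-2 .
\end{equation}
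Each rule is therefore determined by the common data, a list of at most $d$ items of $Y$ with letters, and its value on $ab$. The number of pairs is at most
\[
8\binom n2\sum_u\binom{n-2}u\Omega_{n-2-u}(2u+1)^{2d}\le4M_n\,(2d)!\sum_u\frac{e^{2u+1}}{u!}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:limit}
For each fixed $t$, the ratio $\Pr(\bigcup_mE^t_m)/(M_nP_n)$ has a finite limit.
\end{lemma}

\begin{proof}
A rule has at most $|W_m|^{2t}$ windows, so $\Pr(E^t_m)\le|W_m|^{2t}P_n/P_{2t+2}$. The description by the $\xi_i$, read from either end, shows that every moment of $|W_m|$ over $\MM$ is bounded in $n$. Discarding the rules that are not tame therefore changes the ratio by $O_t(1/\omega)$.

Given $q<n$, declare two tame rules equivalent if they share their pair and agree on all menus of size above $q$. By Lemma~\ref{l:pairs} and the Bonferroni inequality, we may replace the probability of the union by the sum of the probabilities of the unions within classes. For fixed $\omega$, the error in the ratio tends to zero as $q\to\infty$, uniformly in $n$. This sum equals $P_n\sum_{m\in\MM}g(m)$, where $g(m)=0$ if $m$ is not tame, and otherwise
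\[
g(m)=\frac{\Pr\big(\bigcup_{m'\in[m]}E^t_{m'}\big)}{|[m]|\,P_n}\le\frac1{P_\omega}.
\]
Here $[m]$ is the class of $m$. By \eqref{e:count}, it suffices to show that the average of $g$ converges for fixed $t,\omega,q$.

Put $j=q+t$, and suppose that $m$ has more than $2j$ blocks. Its \textsl{shape} consists of the sizes $k_1,\dots,k_{2j}$ of its first $j$ and last $j$ blocks, its first letter, the parity of its number of blocks, and $m(ab)$. Let $V$ be the union of $ab$ and these $2j$ blocks. By \eqref{e:blocks}, every $m'\in[m]$ retains all but the last $q$ blocks of $m$, and $W_{m'}\subseteq V$. So $E^t_{m'}$ says that all exceptions to $m$ are subsets of $V$, and that the restriction of $c$ to $V$ satisfies a certain condition. Up to renaming items, both the class and these conditions are determined by the shape, because perturbations affect only windows. The unrestricted middle of the list enters only through the factor $P_n/P_{|V|}$. Hence $g(m)$ is a function of the shape alone, independent of $n$.

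The numbers of ordered partitions of a set into an even and an odd number of blocks differ by one, as their signed exponential generating function is $e^{-z}$. So the proportion of rules with a given shape tends to $\frac18\prod_{i}(\ln2)^{k_i}/k_i!$. These limits sum to one and $g$ is bounded, so its average converges.
\end{proof}

Lemmas~\ref{l:pert} and~\ref{l:limit} show that $F(n)/(M_nP_n)$ tends to a finite limit $K$. To see that $K>0$, take $t=0$. Then all rules are tame and $\Pr(E^0_m)=P_n$. Summing Lemma~\ref{l:pairs} over $d$ gives $\sum_{m,m'}\Pr(E^0_m\cap E^0_{m'})=O(M_nP_n)$. By the Cauchy--Schwarz inequality,
\[
F(n)\ge\Pr\Big(\bigcup_mE^0_m\Big)\ge\frac{(|\MM|P_n)^2}{\sum_{m,m'}\Pr(E^0_m\cap E^0_{m'})}.
\]
By \eqref{e:count}, the right side is at least a positive constant times $M_nP_n$. Theorem~\ref{t:asy} follows.\qed

\end{document}
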